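\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{Covariance estimation for heavy-tailed distributions:\\
a short proof and a correction of the Minsker--Wei bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minsker and Wei estimate a covariance matrix by centering the data at a
median-of-means estimator, truncating, and choosing the truncation level by
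Lepski's method. We give a short proof of their deviation bound, for the same
estimator and with the same constant. Adding one coordinate to the data allows
a single matrix Chernoff argument to handle all nearby centers at once, and
concavity in the truncation level replaces the union bound in Lepski's method.
We also show that the theorem is false as originally stated, because its
sample size condition rests on an invalid use of the FKG inequality. Our
corrected condition follows from the original one whenever the inequality in
question is true, and it is optimal up to the square of the confidence
parameter.
\end{abstract}

\section{Introduction}

When the data have only four moments, the sample covariance matrix need not
concentrate well, and a natural remedy is to shrink the observations of large
norm. If the mean is known, the resulting estimator is an average of
independent matrices and is easy to analyze. If the mean is estimated from the
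same sample, every summand and every shrinkage factor depends on all the data.
Minsker and Wei \cite{MW17} addressed this dependence, and their main result,
\cite[Theorem 2.1]{MW17}, is an exponential deviation bound for an adaptive
estimator of this kind.

We give a proof in which the dependence requires no perturbation analysis. One
hypothesis has to be changed: the printed theorem has a counterexample
(Proposition \ref{prop:counter}), so it cannot be proved verbatim. Theorem
\ref{th:main} gives its conclusion, with a smaller failure probability, under a
corrected sample size condition. It contains the printed theorem for every
distribution that satisfies the moment inequality on which the original proof
relies (Corollary \ref{cor:original}).

\subsection{Notation and organization of the paper}

We write $\|\cdot\|_2$ for the Euclidean norm, $\|\cdot\|$ for the operator
norm, and $A\preceq B$ if $B-A$ is nonnegative definite. Scalar functions act
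on symmetric matrices through their eigenvalues. The symbols $\vee$ and
$\wedge$ denote maximum and minimum. Section \ref{sec:lit} describes the
problem and earlier work, Section \ref{sec:main} states the results, and
Section \ref{sec:proofs} proves them.

\subsection{Problem formulation and overview of the existing work}
\label{sec:lit}

We observe independent copies $X_1,\dots,X_m$ of a vector $X\in\R^d$ with
$\E\|X\|_2^4<\infty$. Its mean $\mu_0$ and covariance matrix $\Sigma_0\ne0$ are
unknown. With $Z=X-\mu_0$, put
\[
\sigma_0^2=\big\|\E\,\|Z\|_2^2ZZ^T\big\|,\qquad
\bar d=\frac{\sigma_0^2}{\|\Sigma_0\|^2},\qquad
\rr=\frac{\tr\Sigma_0}{\|\Sigma_0\|}.
\]
Theorem 2.1 of \cite{MW17} asserts that, for an absolute constant $C$, the
estimator $\wh\Sigma_*$ defined in \eqref{eq:lepski} below satisfies
\begin{equation}\label{eq:claim}
\Pr\Big(\|\wh\Sigma_*-\Sigma_0\|>18\sigma_0\sqrt{\beta/m}\Big)
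\le 5d\log_2\Big(\frac{2\sigma_{\max}}{\sigma_{\min}}\Big)e^{-\beta}
\qquad\text{whenever } m\ge C\bar d\beta .
\end{equation}
The proof there splits the error into three suprema over the center, compares
the shrinkage factors at two centers, treats the cross term by a separate
Bernstein inequality and bias estimate, and absorbs six remainder terms. It
repeatedly uses the inequality $\rr\le\bar d$ \cite[Corollary 5.1]{MW17}. This
is obtained by applying the FKG inequality to the squared coordinates of $Z$,
which need not be independent, and it can fail by an arbitrarily large factor.
We know of no earlier correction, and of no different proof for this estimator.

Related work avoids centering at a point estimated from the same sample.
Ostrovskii and Rudi \cite{OR19} assume that the mean is zero. Ke et al.\
\cite{KMRSZ19} and Minsker and Wei \cite{MW20} use pairwise differences, which
adds a term $\tr(\Sigma_0)\Sigma_0$ to the variance parameter. He and Yan
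\cite{HY26} use cross-fitting. Under bounded kurtosis, other estimators attain
sharper, dimension-free bounds \cite{MZ20,AZ26,OR22}.

Several ingredients of our proof are known. Comparison of a truncated variable
with logarithms of quadratic polynomials is due to Catoni \cite{Cat12}. Minsker
\cite{Min18} extended it to matrices by means of Lieb's theorem, in the form
given by Tropp \cite{Tro12}. Appending a constant coordinate to pass from
covariance matrices to Gram matrices is a classical device, used for robust
estimation by Catoni \cite[Section 3]{Cat16}. We add two observations. First,
if the constant is chosen suitably, Catoni's comparison has enough slack to
hold for all nearby centers with the \emph{same} logarithmic terms. Second,
Lepski's rule is controlled by just two one-sided bounds.

\section{Main results}\label{sec:main}

As in \cite{MW17}, fix a confidence parameter $\beta>1$, put
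$k=\lfloor3.5\beta\rfloor+1$, and assume throughout that $k\le m/2$. We write
\[
\eps=\sqrt{\beta/m},\qquad\text{so that }\eps^2\le 1/7 .
\]
Let $\psi(x)=(|x|\wedge1)\sign(x)$. For a center $\mu\in\R^d$ and a scale
$\sigma>0$, set $\theta=\eps/\sigma$ and
\begin{equation}\label{eq:est}
\wh\Sigma_\mu(\sigma)
=\frac1{m\theta}\sum_{i=1}^m\psi\big(\theta(X_i-\mu)(X_i-\mu)^T\big)
=\frac1m\sum_{i=1}^m w_i\,(X_i-\mu)(X_i-\mu)^T,
\end{equation}
where $w_i=1/\big(1\vee\theta\|X_i-\mu\|_2^2\big)$.

\subsection{Robust mean estimation}

Let $\wh\mu_1,\dots,\wh\mu_k$ be the sample means of $k$ disjoint groups of
$n=\lfloor m/k\rfloor$ observations. Let $\wh\mu$ be their geometric median,
that is, a minimizer of $z\mapsto\sum_j\|z-\wh\mu_j\|_2$. Theorem 3.1 of
\cite{Min15}, with $\alpha=7/18$ and $p=0.1$, states the following: if
independent vectors $\wh\mu_j$ satisfy $\Pr(\|\wh\mu_j-\mu_0\|_2>\rho)\le0.1$,
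then $\Pr(\|\wh\mu-\mu_0\|_2>1.3\rho)\le e^{-0.29k}$. Here
$\E\|\wh\mu_j-\mu_0\|_2^2=\tr\Sigma_0/n\le9\eps^2\tr\Sigma_0$, so we may take
$\rho^2=90\eps^2\tr\Sigma_0$. This gives the standard bound
\begin{equation}\label{eq:mean}
\Pr\big(\|\wh\mu-\mu_0\|_2^2>160\,\eps^2\tr\Sigma_0\big)\le e^{-\beta}.
\end{equation}

\subsection{Robust covariance estimation}

Our first result holds uniformly over the center.

\begin{lemma}\label{lem:main}
Let $\sigma\ge\sigma_0\vee\eps\tr\Sigma_0$, and fix a sign $\pm$. With
probability at least $1-(d+1)e^{-\beta}$,
\[
\pm\big(\wh\Sigma_\mu(\sigma)-\Sigma_0\big)\preceq3\sigma\eps I
\qquad\text{for all $\mu$ such that }\|\mu-\mu_0\|_2^2\le\sigma\eps/25 .
\]
\end{lemma}

In particular, the center may depend on the sample in any way. From now on,
write $\wh\Sigma(\sigma)=\wh\Sigma_{\wh\mu}(\sigma)$. Given bounds
$0<\sigma_{\min}\le\sigma_0\le\sigma_{\max}$, let $\mathcal T$ be the set of
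numbers $2^j\sigma_{\min}$, $j=0,1,\dots$, that are smaller than
$2\sigma_{\max}$. The estimator of \cite{MW17} selects the scale by Lepski's
method \cite{Lep92}:
\begin{equation}\label{eq:lepski}
\wh\Sigma_*=\wh\Sigma(t_*),\qquad
t_*=\min\big\{\sigma\in\mathcal T:\
\|\wh\Sigma(t)-\wh\Sigma(\sigma)\|\le6t\eps
\text{ for all }t\in\mathcal T,\ t>\sigma\big\}.
\end{equation}

\begin{theorem}\label{th:main}
Let $d_*=(\tr\Sigma_0/\sigma_0)^2$ and $C=4000^2$. If $m\ge Cd_*\beta$, then
with probability at least $1-(2d+3)e^{-\beta}$,
\[
\|\wh\Sigma_*-\Sigma_0\|\le18\sigma_0\sqrt{\frac\beta m}.
\]
More generally, if $s\in[\sigma_0,\sigma_{\max}]$ and
$m\ge C(\tr\Sigma_0/s)^2\beta$, then
$\|\wh\Sigma_*-\Sigma_0\|\le18s\sqrt{\beta/m}$ with the same probability.
\end{theorem}

\begin{remark}
The failure probability does not depend on the size of the grid. Since
$2d+3\le5d$, it never exceeds the one in \eqref{eq:claim}. The applications to
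principal components and to low-rank estimation in \cite{MW17} use only the
operator norm bound, so they hold under the condition $m\ge Cd_*\beta$.
\end{remark}

\subsection{Bounds in terms of intrinsic dimension}

We always have $d_*\le d$, because
$(\tr\Sigma_0)^2\le\E\|Z\|_2^4\le d\sigma_0^2$. Moreover, $d_*=\rr^2/\bar d$.
Hence $\rr\le\bar d$ implies $d_*\le\bar d$, and we recover the original
statement.

\begin{corollary}\label{cor:original}
Assertion \eqref{eq:claim} holds, with $C=4000^2$, for every distribution such
that $\rr\le\bar d$.
\end{corollary}

For example, $\rr\le\bar d$ if the coordinates of $Z$ in an eigenbasis of
$\Sigma_0$ are independent.

The effective rank bound of \cite[Corollary 2.2]{MW17} does not require this
inequality, provided that the grid is long enough. Suppose that
$(\E\langle Z,v\rangle^4)^{1/2}\le R\,\E\langle Z,v\rangle^2$ for all $v$. For
a unit vector $v$, the Cauchy--Schwarz inequality gives
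$\sum_l\E\langle Z,v\rangle^2\langle Z,e_l\rangle^2\le
R^2\|\Sigma_0\|\tr\Sigma_0$, where $(e_l)$ is the standard basis. Thus
$s=R\|\Sigma_0\|\sqrt{\rr}$ is at least $\sigma_0$. If $s\le\sigma_{\max}$ and
$m\ge C\rr\beta$, Theorem \ref{th:main} therefore bounds the error by
$18R\|\Sigma_0\|\sqrt{\rr\beta/m}$.

For general distributions, the condition $m\ge C\bar d\beta$ is insufficient,
however the truncation level is chosen.

\begin{proposition}\label{prop:counter}
Let $d=m^3+1$, $\beta=4\log m$ and $L^2=4096\,m\eps$, and let
$e_0,\dots,e_{m^3}$ be the standard basis of $\R^d$. With probability $1/2$ let
$X$ be uniform on $\{\pm e_0\}$, and otherwise let it be uniform on
$\{\pm Le_l:1\le l\le m^3\}$. For all large $m$ we have $\sigma_0^2=1/2$,
$\bar d=2$ and $\rr=1+L^2$, and
\[
\Pr\Big(\inf_{\sigma>0}\|\wh\Sigma(\sigma)-\Sigma_0\|>18\sigma_0\sqrt{\beta/m}
\Big)\longrightarrow1\qquad\text{as }m\to\infty .
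\]
\end{proposition}

In this example $m/(\bar d\beta)\to\infty$ and $de^{-\beta}\to0$. So
\eqref{eq:claim} fails for every constant $C$ and all fixed
$\sigma_{\min}\le1/\sqrt2\le\sigma_{\max}$. Also, $d_*=(1+L^2)^2/2$ is of order
$m\beta$. Consequently the condition of Theorem \ref{th:main} cannot be relaxed
to $m\ge c\,d_*/\beta$ for a small absolute constant $c$. In this sense it is
optimal up to a factor of order $\beta^2$, which here is of order $\log^2d$.

\section{Proofs}\label{sec:proofs}

Apart from \eqref{eq:mean}, the upper bounds use one external result, a
consequence of Lieb's concavity theorem \cite[Corollary 3.3]{Tro12}. If $H$ is
a fixed symmetric matrix and $M$ is an integrable random positive definite
matrix, then
\begin{equation}\label{eq:lieb}
\E\tr\exp(H+\log M)\le\tr\exp(H+\log\E M).
\end{equation}

\subsection{Proof of Lemma \ref{lem:main}}

Let $a=\sqrt{\sigma\eps/5}$, and define the column vectors
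$Y_i=(X_i-\mu_0,\,a)\in\R^{d+1}$. Put
\[
G=\E\,Y_1Y_1^T=\diag(\Sigma_0,a^2),\qquad V=\E\,\|Y_1\|_2^2Y_1Y_1^T .
\]
The norm of a nonnegative definite block matrix is at most the sum of the norms
of its diagonal blocks. Since $\sigma_0\le\sigma$ and
$\eps\tr\Sigma_0\le\sigma$,
\begin{equation}\label{eq:V}
\|V\|\le\big(\sigma_0^2+a^2\|\Sigma_0\|\big)+a^2\big(\tr\Sigma_0+a^2\big)
\le\sigma^2\Big(1+\frac25+\frac{\eps^2}{25}\Big)\le1.41\,\sigma^2 .
\end{equation}

\medskip\noindent\emph{Step 1: an event that does not involve the center.}
The matrices $M_i=I\pm\theta Y_iY_i^T+(\theta Y_iY_i^T)^2$ are i.i.d.\ and
positive definite. Applying \eqref{eq:lieb} to one of them at a time, we get
$\E\tr\exp\big(\sum_i\log M_i-m\log\E M_1\big)\le d+1$. By Markov's inequality
and the bound $\log t\le t-1$, with probability at least $1-(d+1)e^{-\beta}$,
\begin{equation}\label{eq:event}
\sum_{i=1}^m\log M_i\preceq m\log\E M_1+\beta I
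\preceq m\big(\pm\theta G+\theta^2V\big)+\beta I .
\end{equation}
The rest of the proof is deterministic. Assume \eqref{eq:event}, and take any
$\mu$ for which $\delta=\mu-\mu_0$ satisfies
$\|\delta\|_2^2\le\sigma\eps/25=a^2/5$. The $d\times(d+1)$ matrix
$A=(I,\,-\delta/a)$ satisfies
\begin{equation}\label{eq:A}
AY_i=X_i-\mu,\qquad AGA^T=\Sigma_0+\delta\delta^T,\qquad
\|A\|^2=1+\|\delta\|_2^2/a^2\le6/5 .
\end{equation}

\medskip\noindent\emph{Step 2: the weights.}
Fix $i$, and write $x=\theta\|Y_i\|_2^2$, $u=\theta\|X_i-\mu\|_2^2$ and
$w=w_i=1/(1\vee u)$. By \eqref{eq:A} we have $u\le2x$, so $1-w\le u/4\le x/2$.
Therefore
\[
e^{-wx}\le1-wx+x^2/2\le1-x+x^2 .
\]
Next, $Y_i=(X_i-\mu,0)+(\delta,a)$ and
$\theta(\|\delta\|_2^2+a^2)\le6\eps^2/25\le1/25$. Hence
$\sqrt x\le\sqrt u+\frac15\le\frac65\sqrt{1\vee u}$, which gives $wx\le3/2$.
Since $e^t\le1+t+t^2$ on $[0,3/2]$,
\[
e^{wx}\le1+x+x^2 .
\]
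The matrix $\theta Y_iY_i^T$ has rank one and its nonzero eigenvalue is $x$.
The last two displays thus show that, for either sign,
\begin{equation}\label{eq:weights}
\pm\theta w_iY_iY_i^T\preceq\log M_i .
\end{equation}

\medskip\noindent\emph{Step 3: return to $\R^d$.}
Let $D=\frac1m\sum_iw_iY_iY_i^T-G$. Summing \eqref{eq:weights} over $i$ and
using \eqref{eq:event} and \eqref{eq:V}, we obtain
\[
\pm D\preceq\Big(\theta\|V\|+\frac\beta{m\theta}\Big)I\preceq2.41\,\sigma\eps I .
\]
By \eqref{eq:est} and \eqref{eq:A},
$\wh\Sigma_\mu(\sigma)-\Sigma_0=ADA^T+\delta\delta^T$. Consequently
\[
\pm\big(\wh\Sigma_\mu(\sigma)-\Sigma_0\big)
\preceq\Big(\frac65\cdot2.41+\frac1{25}\Big)\sigma\eps I\preceq3\sigma\eps I .
\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{th:main}}

We prove the general statement; the first one is the case $s=\sigma_0$. Let
$\sigma$ be the point of $\mathcal T$ in $[s,2s)$. The hypothesis says that
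$4000\,\eps\tr\Sigma_0\le s$, so \eqref{eq:mean} gives
$\|\wh\mu-\mu_0\|_2^2\le\sigma\eps/25$ with probability at least
$1-e^{-\beta}$. Apply Lemma \ref{lem:main} with the minus sign at scale
$\sigma$ and with the plus sign at scale $3\sigma$. With probability at least
$1-(2d+3)e^{-\beta}$,
\begin{equation}\label{eq:two}
\wh\Sigma(\sigma)\succeq\Sigma_0-3\sigma\eps I
\qquad\text{and}\qquad
\wh\Sigma(3\sigma)\preceq\Sigma_0+9\sigma\eps I .
\end{equation}
We work on this event. Let $q_i=\eps\|X_i-\wh\mu\|_2^2$, and let $P_i$ be the
orthogonal projector onto the span of $X_i-\wh\mu$. Then
\[
\wh\Sigma(t)=\frac1{m\eps}\sum_{i=1}^m(q_i\wedge t)P_i ,
\]
so $\wh\Sigma(t)$ is nondecreasing in $t$. For $t\ge2\sigma$ and $q\ge0$,
\[
q\wedge t-q\wedge\sigma\le\frac t{2\sigma}\,(q\wedge3\sigma-q\wedge\sigma).
\]
Indeed, for $q\le3\sigma$ this holds because $t/(2\sigma)\ge1$, and for
$q>3\sigma$ the right side equals $t$. Together with \eqref{eq:two}, it gives
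\[
0\preceq\wh\Sigma(t)-\wh\Sigma(\sigma)
\preceq\frac t{2\sigma}\big(\wh\Sigma(3\sigma)-\wh\Sigma(\sigma)\big)
\preceq6t\eps I\qquad\text{for all }t\ge2\sigma .
\]
Thus $\sigma$ passes the test in \eqref{eq:lepski}, and $t_*\le\sigma$. The
test passed by $t_*$, monotonicity and \eqref{eq:two} now yield
\[
\Sigma_0-9\sigma\eps I\preceq\wh\Sigma(\sigma)-6\sigma\eps I
\preceq\wh\Sigma_*\preceq\wh\Sigma(3\sigma)\preceq\Sigma_0+9\sigma\eps I .
\]
Since $\sigma<2s$, the theorem follows. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:counter}}

The observations of norm $L$ displace $\wh\mu$, and the remaining ones turn
this displacement into a spurious eigenvalue. Throughout, $m$ is large. We have
$\mu_0=0$ and
\[
\Sigma_0=\tfrac12\diag\big(1,L^2m^{-3},\dots,L^2m^{-3}\big),\qquad
\E\|X\|_2^2XX^T=\tfrac12\diag\big(1,L^4m^{-3},\dots,L^4m^{-3}\big).
\]
Since $L\to\infty$ and $L^4=o(m^3)$, the stated values of $\sigma_0$, $\bar d$
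and $\rr$ follow.

Call $X_i$ \emph{near} if $X_i=\pm e_0$, and \emph{far} otherwise. Consider the
event that the far observations lie on distinct axes, each of the $k$ groups
contains at least $n/4$ far observations, and at least $m/4$ observations are
near. By the union bound and Hoeffding's inequality, it fails with probability
at most $1/m+ke^{-n/8}+e^{-m/8}\to0$. We work on this event.

Let $Q$ be the orthogonal projector onto $e_0^\perp$. The vectors $Q\wh\mu_j$
are pairwise orthogonal, with squared norms between $L^2/(4n)$ and $L^2/n$. The
geometric median is a convex combination of the $\wh\mu_j$, because projecting
an outside point onto their convex hull decreases its distance to each of them.
Hence $|\langle\wh\mu,e_0\rangle|\le1$ and
\[
1024\,\eps=\frac{L^2}{4m}\le\frac{L^2}{4nk}\le\|Q\wh\mu\|_2^2\le\frac{L^2}n=o(1).
\]
In particular $\|\wh\mu\|_2\le2$, so every near observation is closer to
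$\wh\mu$ than every far one.

Fix any $\sigma>0$, let $w_i$ be the weights in \eqref{eq:est} at
$\mu=\wh\mu$, and put $W=\frac1m\sum_{X_i\text{ near}}w_i$. The weights are
nonincreasing in the distance to $\wh\mu$, and at least a quarter of the
observations are near, so $\frac1m\sum_iw_i\le4W$. Let
$v=Q\wh\mu/\|Q\wh\mu\|_2$. We have $|\langle X_i-\wh\mu,e_0\rangle|\le2$ for
all $i$, and $\langle X_i-\wh\mu,v\rangle=-\|Q\wh\mu\|_2$ for near $X_i$.
Therefore
\[
e_0^T\wh\Sigma(\sigma)e_0\le16W,\qquad v^T\wh\Sigma(\sigma)v\ge1024\,\eps W,
\]
whereas $e_0^T\Sigma_0e_0=1/2$ and $v^T\Sigma_0v=2048\,\eps/m^2\le\eps$. If
$W\le1/64$, the error in direction $e_0$ is at least $1/4$. Otherwise, the
error in direction $v$ is at least $15\eps$. For large $m$, both numbers exceed
$18\sigma_0\eps<13\eps$, and neither depends on $\sigma$. \hfill$\square$

\end{document}
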